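\documentclass[10pt,reqno]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\g}{\bm{g}}
\newcommand{\p}{\bm{p}}
\newcommand{\q}{\bm{q}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\zero}{\bm{0}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bM}{\bm{M}}
\newcommand{\bP}{\bm{P}}
\newcommand{\bQ}{\bm{Q}}
\newcommand{\bU}{\bm{U}}
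\newcommand{\Id}{\mathbf{I}}
\newcommand{\Proj}{\bm{\Pi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\fro}[1]{\lVert #1\rVert_{\mathrm F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tail}{\overline{\Phi}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\title{The sample complexity of convex demixing,\\ up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Convex demixing separates several structured signals, given one noisy and undersampled superposition. For randomly oriented signals, McCoy \& Tropp located a phase transition at the total statistical dimension $\Delta$, and they bounded its width. This work determines the whole transition. The number of measurements that gives success probability $\Phi(z)$ is $\Delta+\tau z+O(1+z^2)$, where $\Phi$ is the normal distribution function and $\tau^2$ is the total conic variance. The implied constant is universal, the convex penalties are arbitrary, and the order of the error is optimal. The key step is a Tusn\'ady inequality for the intrinsic volumes of every closed convex cone.
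\end{abstract}

\section{Introduction}

In a demixing problem, several structured signals have been added together, and we must separate them again. We observe
\begin{equation}\label{eq:model}
 \bm z_0=\bA\Bigl(\sum\nolimits_{i=1}^n\bU_i\x_i^\natural+\bm w\Bigr)\in\R^m .
\end{equation}
The constituents $\x_i^\natural\in\R^d$ and the noise $\bm w\in\R^d$ are unknown. The orthogonal matrices $\bU_i$ and the measurement matrix $\bA\in\R^{m\times d}$ are known. McCoy \& Tropp~\cite{MT13} showed that a natural convex program passes from failure to success as $m$ crosses a threshold, and they confined this change to a window. Their theorem gives no information inside the window, so it leaves a basic question open:
\begin{equation*}
 \text{\emph{How many measurements does a prescribed probability of success require?}}
\end{equation*}
We answer this question up to an additive error that depends on the prescribed probability alone. Sections~\ref{sec:program} and~\ref{sec:params} set up the problem, and Section~\ref{sec:main} states the result.

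\subsection{The demixing program and the incoherence model}\label{sec:program}

We keep the framework of~\cite{MT13}. Each constituent comes with a convex penalty $f_i\colon\R^d\to\R$, and we solve
\begin{equation}\label{eq:program}
 \operatorname*{minimize}_{\x_1,\dots,\x_n\in\R^d}\ \Bigl|\bA^\dagger\Bigl(\bA\sum\nolimits_{i=1}^n\bU_i\x_i-\bm z_0\Bigr)\Bigr|^2
 \quad\text{subject to}\quad f_i(\x_i)\le f_i(\x_i^\natural)\ \text{ for all } i.
\end{equation}
Here $|\cdot|$ is the Euclidean norm and $\bA^\dagger$ is the pseudoinverse.

\begin{definition}[Exact and stable recovery]
\emph{Exact recovery} holds if $(\x_i^\natural)_{i=1}^n$ is the only solution of~\eqref{eq:program} when $\bm w=\zero$. \emph{Stable recovery} holds if there is a number $c$, independent of $\bm w$, such that every solution $(\hat\x_i)_{i=1}^n$ obeys $\max_i|\hat\x_i-\x_i^\natural|\le c|\bm w|$.
\end{definition}

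In the \emph{random orientation model}, the matrices $\bU_1,\dots,\bU_n$ are independent and Haar distributed on the orthogonal group. The matrix $\bA$ is deterministic and has full row rank. Under this model the two kinds of recovery have the same probability, which depends on $\bA$ only through $m$ (Fact~\ref{fact:reduction}). We call this probability $\psi(m)$.

\subsection{Statistical dimension and conic variance}\label{sec:params}

The penalties enter the analysis through their \emph{descent cones}
\[
 D_i:=\{\y : f_i(\x_i^\natural+t\y)\le f_i(\x_i^\natural)\text{ for some }t>0\}.
\]
We summarize each cone by two numbers. Write $\Proj_C$ for the Euclidean projection onto a closed convex cone $C\subset\R^d$, and let $\g$ be a standard Gaussian vector.

\begin{definition}[Intrinsic volume random variable]
For a polyhedral cone $C$, let $V_C$ be the dimension of the face of $C$ whose relative interior contains $\Proj_C(\g)$. For a general closed convex cone, the law of $V_C$ is the limit of these laws along polyhedral approximations~\cite[Prop.~8.2]{MT14}. The probabilities $\Prob\{V_C=k\}$ are the \emph{intrinsic volumes} of $C$. The \emph{statistical dimension} and the \emph{conic variance} are
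\[
 \delta(C):=\E V_C\quad\text{and}\quad\tau^2(C):=\Var(V_C).
\]
\end{definition}

Both parameters can be computed from the projection alone~\cite[Props.~4.3 \& 4.4]{MT14}:
\[
 \delta(C)=\E|\Proj_C(\g)|^2\quad\text{and}\quad\tau^2(C)=\Var\bigl(|\Proj_C(\g)|^2\bigr)-2\delta(C).
\]
We abbreviate $\delta_i:=\delta(\overline{D_i})$ and $\tau_i^2:=\tau^2(\overline{D_i})$.

\subsection{Main result}\label{sec:main}

Let $\Phi$ be the standard normal distribution function.

\begin{bigthm}\label{thm:main}
There is a universal constant $K$ with the following property. Define the total dimension and the total variance
\[
 \Delta:=\sum\nolimits_{i=1}^n\delta_i\quad\text{and}\quad\tau^2:=\sum\nolimits_{i=1}^n\tau_i^2 .
\]
Assume the random orientation model, and let $\bA\in\R^{m\times d}$ have full row rank. Then, for every $z\in\R$,
\begin{align}
 m\ge\Delta+\tau z+K(1+z^2)&\implies\text{stable recovery holds with probability}\ge\Phi(z);\label{eq:success}\\
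 m\le\Delta+\tau z-K(1+z^2)&\implies\text{exact recovery holds with probability}\le\Phi(z).\label{eq:failure}
\end{align}
\end{bigthm}

For comparison, the main theorem of~\cite{MT13} states that $\psi(m)\ge1-\eta$ when $m\ge\Delta+\lambda_*$ and that $\psi(m)\le\eta$ when $m\le\Delta-\lambda_*$, where
\begin{equation}\label{eq:old}
 \lambda_*=2\sigma\sqrt{\log(1/\eta)}+\tfrac43\log(1/\eta)\quad\text{and}\quad\sigma^2=\sum\nolimits_{i=1}^n\min\{\delta_i,d-\delta_i\}.
\end{equation}
In Theorem~\ref{thm:main}, the sufficient condition and the necessary condition refer to the \emph{same} probability. This has several consequences. We verify \eqref{eq:complexity}--\eqref{eq:cramer} in Section~\ref{sec:complete}.

\begin{description}
\item[Sample complexity] For $\eta\in(0,\frac12]$, let $m_*(\eta)$ be the least $m$ with $\psi(m)\ge1-\eta$. Put $z_\eta:=\Phi^{-1}(1-\eta)$, so that $z_\eta^2\le2\log(1/\eta)$. If some $m\le d$ meets the condition in~\eqref{eq:success} at $z=z_\eta$, then
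\begin{equation}\label{eq:complexity}
 |m_*(\eta)-\Delta-\tau z_\eta|\le K(1+z_\eta^2)+1 .
\end{equation}
Thus the number of measurements for $99\%$ success is known up to a universal constant, whatever the dimension, the penalties, and the number of constituents.

\item[Transition profile] Suppose that $\tau>0$, and set $x:=(m-\Delta)/\tau$. For a universal constant $K'$,
\begin{equation}\label{eq:BE}
 |\psi(m)-\Phi(x)|\le K'/\tau .
\end{equation}

\item[Small probabilities] The normal approximation is also accurate in relative terms. Whenever $1+|x|\le\tau/(8K)$,
\begin{equation}\label{eq:cramer}
 \Bigl|\log\frac{\psi(m)}{\Phi(x)}\Bigr|+\Bigl|\log\frac{1-\psi(m)}{1-\Phi(x)}\Bigr|\le\frac{K'(1+|x|^3)}{\tau}.
\end{equation}

\item[Transition width] We always have $\tau^2\le2\sigma^2$ by~\cite[Thm.~4.5]{MT14}. So $\tau z_\eta$ never exceeds the first term of $\lambda_*$, and it can be smaller by a factor of order $\sqrt d$.

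\item[Optimality] At every $\eta$, the worst-case value of the left-hand side of~\eqref{eq:complexity} has order exactly $1+z_\eta^2$. The rate in~\eqref{eq:BE} is also optimal. Section~\ref{sec:examples} contains the examples.
\end{description}

We do not compute $K$. When $\log(1/\eta)$ is comparable to $\sigma^2$ or larger, the explicit bound~\eqref{eq:old} may therefore be numerically better.

\subsection{Outline}

Section~\ref{sec:context} reviews earlier work. Section~\ref{sec:proof} derives Theorem~\ref{thm:main} from three intermediate results, whose proofs occupy the three appendices. Examples appear in Section~\ref{sec:examples} and open problems in Section~\ref{sec:open}.

\subsection{Notation and basic facts}

We write $a\lesssim b$ when $a\le cb$ for a universal constant $c$. The Frobenius norm is $\fro{\cdot}$. For a random scalar or vector $X$, we set $\norm{X}_r:=(\E|X|^r)^{1/r}$. The standard normal density is $\varphi$, and $\tail:=1-\Phi$. We use the Mills ratio bounds
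\begin{equation}\label{eq:mills}
 \varphi(z)/(1+z)\le\tail(z)\le2\varphi(z)\quad\text{for }z\ge0.
\end{equation}

The polar of a cone $C\subset\R^d$ is $C^\circ:=\{\y:\ip{\x}{\y}\le0\text{ for all }\x\in C\}$. The following identities hold in distribution~\cite[Sec.~5]{ALMT14}:
\begin{equation}\label{eq:rules}
 V_{C^\circ}=d-V_C,\qquad V_{C\times C'}=V_C+V_{C'},\qquad V_L=\dim L .
\end{equation}
Here the two summands are independent, and $L$ is a subspace.

If $F$ is locally Lipschitz with polynomial growth, the Maurey--Pisier inequality~\cite[Thm.~2.2]{Pis86} gives
\begin{equation}\label{eq:pisier}
 \norm{F(\g)-\E F(\g)}_r\lesssim\sqrt r\,\norm{\nabla F(\g)}_r\quad\text{for }r\ge2.
\end{equation}
In particular, a $1$-Lipschitz map $\bu$ and a matrix $\bB$ of operator norm at most one satisfy
\begin{equation}\label{eq:lip}
 \norm{\bu(\g)}_r\lesssim\norm{\bu(\g)}_2+\sqrt r\quad\text{and}\quad\norm{\bB\g}_r\lesssim\fro{\bB}+\sqrt r .
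\end{equation}

The \emph{Gaussian divergence} of a Lipschitz vector field $\bxi$ is $\nabla^*\bxi(\x):=\ip{\x}{\bxi(\x)}-\dv\bxi(\x)$. Its Gaussian mean is zero. The \emph{Mehler operators} are $S_\rho F(\x):=\E F(\rho\x+\sqrt{1-\rho^2}\,\g)$ for $0\le\rho\le1$. If $\nabla F$ is locally Lipschitz and $\nabla^2F$ has polynomial growth, then
\begin{equation}\label{eq:mehler}
 \nabla S_\rho F=\rho S_\rho\nabla F\quad\text{and}\quad\partial_\rho S_\rho F=\nabla^*S_\rho\nabla F=\rho^{-1}S_\rho\nabla^*\nabla F\quad\text{for }0<\rho<1 .
\end{equation}

\section{Context and related work}\label{sec:context}

This paper builds on the reduction in~\cite{MT13} from demixing to conic integral geometry. What we add is a sharp normal approximation for intrinsic volumes. The closest earlier results are those of~\cite{GNP17} and~\cite{Kab26}.

\paragraph*{Concentration and phase transitions.}
Amelunxen et al.~\cite{ALMT14} proved that $V_C$ concentrates about $\delta(C)$, and they deduced phase transitions for linear inverse problems and for demixing two signals. Sharper tail bounds appear in~\cite{MT14,FMP25}. Fan et al.~\cite{FJJF20} obtain explicit stability constants for a related demixing method, under a more demanding condition on the number of measurements.

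\paragraph*{Limit theorems for intrinsic volumes.}
Goldstein, Nourdin, \& Peccati~\cite{GNP17} showed that the transition has a Gaussian shape. When $\tau^2(C)$ is comparable to $\delta(C)$, they bound the Kolmogorov distance between the standardized $V_C$ and the normal law by $O(1/\sqrt{\log\delta(C)})$. They note that the orthant converges much faster. Recently, Kabluchko~\cite{Kab26} proved that $V_C$ is asymptotically normal if and only if $\tau(C)\to\infty$. He also obtained a local limit theorem from the log-concavity of intrinsic volumes, which is due to Fu \& Wang~\cite{FW26}. These two limit theorems are qualitative.

Through Lemma~\ref{lem:sandwich} below, these works identify $m_*(\eta)$ for fixed $\eta$. The error is $o(\tau)$ as $\tau\to\infty$, and it is $O(\tau/\sqrt{\log\Delta})$ when $\tau^2$ is comparable to $\Delta$. Theorem~\ref{thm:main} reduces the error to $O(1)$, needs no hypothesis on $\tau$, and lets $\eta$ vary freely with the problem.

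\paragraph*{Sources of the method.}
The model for our result is Tusn\'ady's inequality for the binomial distribution; see~\cite{BM89}. The construction of Stein kernels from Mehler operators comes from~\cite{Cha09,NP09}, and it underlies the treatment of $|\Proj_C(\g)|^2$ in~\cite{GNP17}. Both~\cite{GNP17} and~\cite{Kab26} transfer information from this squared norm to $V_C$ through the Steiner formula. We instead build a kernel for $V_C$ itself, by means of the classical Piola identity.

Comparing $\Proj_C$ with its best linear approximation is an idea found in~\cite{Kab26}, which also contains a sharper form of our estimate~\eqref{eq:kappa}. Lemma~\ref{lem:div} is a finite-dimensional use of Ramer's change of variables~\cite{Ram74}. Stein identities are known to yield moderate deviations~\cite{CFS13} and quantile couplings~\cite{LA26}. We give a direct proof of the version that we need.

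\section{Proof of the main result}\label{sec:proof}

Section~\ref{sec:reduction} expresses $\psi(m)$ in terms of one intrinsic volume random variable. Section~\ref{sec:tusnady} states a quantile inequality for such variables, and Section~\ref{sec:three} breaks its proof into three steps. Section~\ref{sec:complete} assembles the pieces.

\subsection{From recovery to intrinsic volumes}\label{sec:reduction}

We take two facts from~\cite{MT13}. In both, $\bU_1,\dots,\bU_{n+1}$ are independent Haar orthogonal matrices.

\begin{fact}[{\cite[Lems.~3.1--3.4]{MT13}}]\label{fact:reduction}
Exact recovery holds if and only if the conditions $\y_i\in D_i$ and $\bA\sum_{i=1}^n\bU_i\y_i=\zero$ force every $\y_i$ to vanish. Exact and stable recovery have a common probability $\psi(m)$. Suppose that some $D_i$ is not a subspace and that at least two of the cones $D_1,\dots,D_n,\ker\bA$ differ from $\{\zero\}$. Then, for any $m$-dimensional subspace $L\subset\R^d$,
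\[
 \psi(m)=\Prob\bigl\{\bU_1D_1^\circ\cap\dots\cap\bU_nD_n^\circ\cap\bU_{n+1}L\ne\{\zero\}\bigr\}.
\]
\end{fact}

\begin{fact}[{Crofton formula and interlacing~\cite[App.~C.1]{MT13}}]\label{fact:crofton}
Let $C_1,\dots,C_{n+1}\subset\R^d$ be closed convex cones, not all subspaces, and let $C$ be their product. Then
\[
 \Prob\{V_C\ge nd+1\}\le\Prob\bigl\{\bU_1C_1\cap\dots\cap\bU_{n+1}C_{n+1}\ne\{\zero\}\bigr\}\le\Prob\{V_C\ge nd\}.
\]
\end{fact}

\begin{lemma}\label{lem:sandwich}
The cone $D:=\overline{D_1}\times\dots\times\overline{D_n}$ has $\delta(D)=\Delta$ and $\tau^2(D)=\tau^2$. Moreover,
\[
 \Prob\{V_D\le m-1\}\le\psi(m)\le\Prob\{V_D\le m\}.
\]
\end{lemma}

\begin{proof}
The first claim follows from~\eqref{eq:rules}. If the last part of Fact~\ref{fact:reduction} applies, we use Fact~\ref{fact:crofton} with $C=D^\circ\times L$. By~\eqref{eq:rules}, the variable $V_C$ has the law of $nd-V_D+m$, and the bounds follow.

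Two cases remain. If every $D_i$ is a subspace, then $V_D=\Delta$. A dimension count shows that $\psi(m)$ is one when $\Delta\le m$ and zero otherwise. If at most one of $D_1,\dots,D_n,\ker\bA$ is nontrivial, then $\psi(m)=1$. In this case either $V_D=0$ or $V_D\le d=m$. In both cases $\psi(m)=\Prob\{V_D\le m\}$.
\end{proof}

\subsection{A Tusn\'ady inequality for convex cones}\label{sec:tusnady}

The next theorem is our main tool.

\begin{theorem}[Quantiles of intrinsic volumes]\label{thm:tusnady}
There is a universal constant $K_1$ such that, for every closed convex cone $C$ and every $z\in\R$,
\begin{equation}\label{eq:tusnady}
 \Prob\bigl\{V\le\delta+\tau z-K_1(1+z^2)\bigr\}\le\Phi(z)\le\Prob\bigl\{V\le\delta+\tau z+K_1(1+z^2)\bigr\},
\end{equation}
where $V=V_C$, $\delta=\delta(C)$, and $\tau=\tau(C)$.
\end{theorem}

In other words, the quantile coupling of $V_C$ with a standard normal variable $Z$ satisfies $|V_C-\delta-\tau Z|\le K_1(1+Z^2)$.

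\subsection{Three steps}\label{sec:three}

In this subsection and in Appendices~\ref{app:stein} and~\ref{app:conc}, we fix a polyhedral cone $C\subset\R^d$ with $\delta=\delta(C)$ and $\tau=\tau(C)$. Put $\p:=\Proj_C$ and $\q:=\Proj_{C^\circ}$. These maps are $1$-Lipschitz, and $\p(\x)+\q(\x)=\x$.

As $F$ runs over the faces of $C$, the cones $F+(C^\circ\cap F^\perp)$ tile $\R^d$. On the tile of $F$, the map $\p$ is the orthogonal projection onto the span of $F$. So the Jacobians $\bP:=\nabla\p$ and $\bQ:=\nabla\q=\Id-\bP$ are complementary orthogonal projectors almost everywhere, and
\begin{equation}\label{eq:PQ}
 \bP\x=\p,\qquad\bQ\x=\q,\qquad\bP\q=\bQ\p=\zero .
\end{equation}
We take $\x$ to be standard Gaussian. Then $V:=\tr\bP(\x)$ has the law of $V_C$.

\subsubsection{An exact Stein identity}

For $\rho\in(0,1)$, let $\x':=\rho\x+\sqrt{1-\rho^2}\,\g$, where $\g$ is independent of $\x$. A prime on a function means that it is evaluated at $\x'$. Define
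\begin{equation}\label{eq:T}
 J_\rho:=-\ip{\p}{\q'},\qquad Y_\rho:=\tr(\bP\bQ'),\qquad T:=2\int_0^1\E[\,J_\rho+\rho Y_\rho\mid\x\,]\dd\rho .
\end{equation}

\begin{lemma}\label{lem:stein}
Every function $f\colon\mathbb Z\to\R$ satisfies
\begin{equation}\label{eq:stein}
 \E[(V-\delta)f(V)]=\E\bigl[T\,(f(V)-f(V-1))\bigr].
\end{equation}
In particular, $\E T=\tau^2$.
\end{lemma}

The proof is in Appendix~\ref{app:stein}.

\subsubsection{Concentration of the kernel}

A normal variable obeys the continuous analog of~\eqref{eq:stein} with a constant in place of $T$. Our second step shows that $T$ is nearly constant. Neither $d$ nor $\delta$ appears in the bound, although both can be far larger than $\tau^2$.

\begin{lemma}\label{lem:conc}
There is a universal constant $K_0$ such that
\begin{equation}\label{eq:conc}
 \norm{T-\tau^2}_r\le K_0\sqrt r\,(\tau+\sqrt r)\quad\text{for all }r\ge2.
\end{equation}
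\end{lemma}

The difficulty is that $Y_\rho$ is discontinuous, so~\eqref{eq:pisier} does not apply to it. In Appendix~\ref{app:conc}, we use the fact that $Y_\rho$ is a divergence in each of its two arguments separately.

\subsubsection{From the kernel to the quantiles}

The last step involves no geometry. It is proved in Appendix~\ref{app:quantile}.

\begin{lemma}\label{lem:quantile}
Let $V$ be a bounded, integer-valued random variable with mean $\delta$ and variance $\tau^2$. If some random variable $T$ satisfies~\eqref{eq:stein} and~\eqref{eq:conc}, then~\eqref{eq:tusnady} holds for all $z$, with a constant $K_1$ that depends only on $K_0$.
\end{lemma}

\subsection{Completing the proof}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:tusnady}]
Lemmas~\ref{lem:stein}--\ref{lem:quantile} prove the theorem for polyhedral cones. For a general cone $C$, choose polyhedral cones $C_j$ whose intrinsic volumes converge to those of $C$. Then $\delta(C_j)\to\delta$ and $\tau(C_j)\to\tau$. Fix $z$, and put $a_\pm:=\delta+\tau z\pm(K_1+1)(1+z^2)$. For all large $j$, we have $\Prob\{V_{C_j}\le a_-\}\le\Phi(z)\le\Prob\{V_{C_j}\le a_+\}$. Letting $j\to\infty$ gives~\eqref{eq:tusnady} with $K_1+1$ in place of $K_1$.
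\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:tusnady} to the cone $D$ of Lemma~\ref{lem:sandwich}, and set $K:=K_1+1$. The condition in~\eqref{eq:success} gives $m-1\ge\Delta+\tau z+K_1(1+z^2)$, so $\psi(m)\ge\Prob\{V_D\le m-1\}\ge\Phi(z)$. The condition in~\eqref{eq:failure} gives $\psi(m)\le\Prob\{V_D\le m\}\le\Phi(z)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:complexity}--\eqref{eq:cramer}]
The upper bound on $m_*(\eta)$ follows from~\eqref{eq:success} by rounding up. If $m<\Delta+\tau z_\eta-K(1+z_\eta^2)$, then~\eqref{eq:failure} applies at some $z<z_\eta$, and so $\psi(m)<1-\eta$. This proves~\eqref{eq:complexity}.

Next, suppose that $1+|x|\le\tau/(8K)$. Put $\eps(x):=4K(1+x^2)/\tau$, which is at most $(1+|x|)/2$. The points $z=x\pm\eps(x)$ satisfy $K(1+z^2)\le4K(1+x^2)=\tau\eps(x)$. Theorem~\ref{thm:main} therefore gives
\[
 \Phi(x-\eps(x))\le\psi(m)\le\Phi(x+\eps(x)).
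\]
The derivatives of $\log\Phi$ and $\log\tail$ at $y$ are at most $1+|y|$ in magnitude, which yields~\eqref{eq:cramer}. We also obtain $|\psi(m)-\Phi(x)|\le\eps(x)\,\varphi\bigl((|x|-1)_+/2\bigr)\lesssim1/\tau$.

To prove~\eqref{eq:BE} for the remaining $x$, we may assume that $\tau\ge16K$. If $x>x_0:=\tau/(8K)-1$, then~\eqref{eq:success} applies with $z=x_0-\eps(x_0)\ge(x_0-1)/2$. Hence $1-\psi(m)$ and $\tail(x)$ are both at most $\tail((x_0-1)/2)\lesssim1/\tau$. The case $x<-x_0$ follows from~\eqref{eq:failure} in the same way.
\end{proof}

\section{Examples}\label{sec:examples}

Every closed convex cone $C$ occurs as a descent cone: take $f=\operatorname{dist}(\cdot,C)$ and $\x^\natural=\zero$. Our first example compares Theorem~\ref{thm:main} with~\eqref{eq:old}. The second shows that the error term is optimal.

\paragraph*{Subspace and saturated entries.}
Let $\x_1^\natural$ lie in a known subspace of dimension $d/4$, and let $f_1$ be the distance to that subspace. Let $\x_2^\natural\ne\zero$ lie in the coordinate subspace $L=\R^{d/4}\times\{\zero\}$, with exactly $k$ entries of maximal magnitude. Let $f_2$ be the distance to the box $\{\x\in L:\norm{\x}_{\ell_\infty}\le\norm{\x_2^\natural}_{\ell_\infty}\}$. Then $D_2$ is isometric to $\R_+^k\times\R^{d/4-k}\times\{\zero\}$. Hence $\Delta=(d-k)/2$ and $\tau=\sqrt k/2$, and for fixed $\eta$ and large $d$,
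\[
 m_*(\eta)=\tfrac12(d-k)+\tfrac12\sqrt k\,z_\eta+O(1+z_\eta^2).
\]
In contrast, $\sigma^2\ge d/4$, so the window~\eqref{eq:old} has width of order $\sqrt d$ for every $k$.

\paragraph*{A product of wedges.}
Take $n=1$ and $d=2N$, and let $D_1$ be the product of $N$ planar wedges of angle $\pi/3$. Then $V_D$ is a sum of $N$ independent variables that take the values $0,1,2$ with probabilities $\frac13,\frac12,\frac16$. Each summand has mean $\frac56$, variance $\frac{17}{36}$, and third central moment $\frac2{27}$. Set $\beta:=\frac2{27}\big/\bigl(6\cdot\frac{17}{36}\bigr)=\frac4{153}$. The Edgeworth expansion for lattice sums~\cite[Sec.~XVI.4]{Fel71} states that, uniformly over integers $k$,
\[
 \Prob\{V_D\le k\}=\Phi(y)-\frac{\beta(y^2-1)\varphi(y)+o(1)}{\tau},\quad\text{where }y=\frac{k+\frac12-\Delta}{\tau}.
\]
Fix $z$. For integers $k=\Delta+\tau z+a$ with $a$ bounded, the expansion becomes
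\begin{equation}\label{eq:edgeworth}
 \Prob\{V_D\le k\}=\Phi(z)+\frac{\varphi(z)}{\tau}\Bigl(a+\tfrac12-\beta(z^2-1)+o(1)\Bigr)\quad\text{as }N\to\infty.
\end{equation}
By Lemma~\ref{lem:sandwich}, for each fixed $\eta$ and all large $N$,
\[
 \bigl|m_*(\eta)-\Delta-\tau z_\eta-\beta(z_\eta^2-1)\bigr|\le2 .
\]
Furthermore, $\Delta+\tau z_\eta$ grows by $\frac56+o(1)$ when $N$ grows by one. Its distance to the integers therefore exceeds $\frac1{13}$ infinitely often. So the left-hand side of~\eqref{eq:complexity} is infinitely often at least $\max\{\beta(z_\eta^2-1)-2,\frac1{13}\}\gtrsim1+z_\eta^2$. Using~\eqref{eq:edgeworth} at a fixed $z$ with $\beta(z^2-1)>1$ also shows that the rate in~\eqref{eq:BE} cannot be improved.

\section{Conclusions and open problems}\label{sec:open}

Under the random orientation model, two additive parameters determine every quantile of the demixing transition. Apart from the value of $K$, the error term in Theorem~\ref{thm:main} is the best possible. Several questions remain.

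\begin{description}
\item[The constant] Our argument is effective, but it would give a large value of $K$. A small explicit constant would make~\eqref{eq:complexity} useful in moderate dimensions.
\item[Noise amplification] As in~\cite{MT13}, we do not bound the constant $c$ in the definition of stable recovery. We do not know its order of growth as $m$ decreases toward $\Delta$.
\item[Other models] The proof relies on Haar invariance through Fact~\ref{fact:crofton}. It would be interesting to know whether the term $\tau z$ persists for less symmetric models of incoherence.
\end{description}

\appendix

\section{The Stein identity}\label{app:stein}

The face dimension $V$ is piecewise constant in $\x$. It nevertheless obeys an integration by parts formula, in which a difference takes the place of the derivative.

\begin{proposition}\label{prop:ibp}
For every Lipschitz field $\bxi\colon\R^d\to\R^d$ and every $f\colon\mathbb Z\to\R$,
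\begin{equation}\label{eq:ibp}
 \E[f(V)\,\nabla^*\bxi]=\E\Bigl[\bigl(f(V)-f(V-1)\bigr)\bigl(\ip{\p}{\bxi}-\tr(\bP\nabla\bxi)\bigr)\Bigr].
\end{equation}
\end{proposition}

\begin{proof}
The Piola identity~\cite[Sec.~8.1.4]{Eva10} says that the cofactor matrix of the Jacobian of a smooth map $\bm\Psi\colon\R^d\to\R^d$ has divergence-free rows. That is,
\begin{equation}\label{eq:piola}
 \int\tr\bigl((\operatorname{cof}\nabla\bm\Psi)^t\,\nabla\bm\zeta\bigr)\dd\x=0
\end{equation}
for every smooth, compactly supported field $\bm\zeta$. The identity extends to Lipschitz maps $\bm\Psi$, because the Jacobians of their mollifications converge boundedly almost everywhere. The cofactor matrix is then bounded, so~\eqref{eq:piola} holds for all $\bm\zeta\in W^{1,1}$ by density.

For $a>0$, take $\bm\Psi=a\p+\q$. Its Jacobian $a\bP+\bQ$ has determinant $a^V$ and cofactor matrix $a^{V-1}\bP+a^V\bQ$. Take $\bm\zeta=\gamma\bxi$, where $\gamma$ is the standard Gaussian density, so that $\nabla\bm\zeta=\gamma\,(\nabla\bxi-\bxi\x^t)$. Define
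\[
 \alpha:=\ip{\p}{\bxi}-\tr(\bP\nabla\bxi)\quad\text{and}\quad\alpha^\circ:=\ip{\q}{\bxi}-\tr(\bQ\nabla\bxi).
\]
By~\eqref{eq:PQ}, the identity~\eqref{eq:piola} reads $\E[a^{V-1}\alpha+a^V\alpha^\circ]=0$. This holds for all $a>0$, so the coefficient of each power of $a$ vanishes. Hence $\E[f(V-1)\alpha+f(V)\alpha^\circ]=0$ for every $f$. Substitute $\alpha^\circ=\nabla^*\bxi-\alpha$ to reach~\eqref{eq:ibp}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stein}]
Define the Lipschitz field
\[
 \bar\q:=2\int_0^1S_\rho\q\dd\rho,\quad\text{whose Jacobian is}\quad\nabla\bar\q=2\int_0^1\rho\,S_\rho\bQ\dd\rho .
\]
The gradient of $|\q|^2$ is $2\q$. Integrating~\eqref{eq:mehler} over $\rho$ gives $\nabla^*\bar\q=|\q|^2-\E|\q|^2$. On the other hand, $\nabla^*\q=|\q|^2-(d-V)$. This variable has mean zero, so $\E|\q|^2=d-\delta$. The field $\bxi:=\q-\bar\q$ therefore satisfies
\[
 \nabla^*\bxi=V-\delta .
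\]
Since $\ip{\p}{\q}=0$ and $\bP\bQ=\zero$, we also have
\[
 \ip{\p}{\bxi}-\tr(\bP\nabla\bxi)=-\ip{\p}{\bar\q}+\tr(\bP\nabla\bar\q)=T .
\]
Now~\eqref{eq:ibp} is~\eqref{eq:stein}. The choice $f(k)=k$ shows that $\E T=\tau^2$.
\end{proof}

\section{Concentration of the kernel}\label{app:conc}

This appendix proves Lemma~\ref{lem:conc}. Throughout, $r\ge2$ and
\[
 b_r:=\tau+\sqrt r .
\]
Replacing $C$ by $C^\circ$ exchanges $(\p,\bP)$ with $(\q,\bQ)$ and preserves $\tau$. We refer to this symmetry as \emph{polarity}.

\subsection{A bound for Gaussian divergences}

\begin{lemma}\label{lem:div}
Let $\bxi$ be a $1$-Lipschitz field, evaluated at a standard Gaussian vector, and put $W^2:=|\bxi|^2+\fro{\nabla\bxi}^2$. Then $\E(\nabla^*\bxi)^2\le2\,\E W^2$, and
\begin{equation}\label{eq:div}
 \norm{\nabla^*\bxi}_r\le\lambda\norm{W^2}_r+2r/\lambda\quad\text{for }0<\lambda\le\tfrac12 .
\end{equation}
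The same bounds hold when $\bxi$ also depends on an independent random parameter.
\end{lemma}

\begin{proof}
For $|\lambda|\le\frac12$, the map $\x\mapsto\x-\lambda\bxi(\x)$ is a bi-Lipschitz bijection of $\R^d$ with positive Jacobian determinant. A change of variables in the Gaussian integral gives
\[
 1=\E\Bigl[\det(\Id-\lambda\nabla\bxi)\exp\bigl(\lambda\ip{\x}{\bxi}-\tfrac12\lambda^2|\bxi|^2\bigr)\Bigr].
\]
If $\bB$ has operator norm at most $\frac12$, then $|\tr\bB^k|\le2^{2-k}\fro{\bB}^2$ for $k\ge2$. Thus $\log\det(\Id-\bB)=-\sum_{k\ge1}\tr(\bB^k)/k\ge-\tr\bB-\fro{\bB}^2$. It follows that
\begin{equation}\label{eq:expdiv}
 \E\exp\bigl(\lambda\nabla^*\bxi-\lambda^2W^2\bigr)\le1\quad\text{for }|\lambda|\le\tfrac12 .
\end{equation}
The left-hand side is smooth near $\lambda=0$, where it attains its maximum. Its second derivative there is $\E(\nabla^*\bxi)^2-2\,\E W^2$, which proves the first claim. Both this claim and~\eqref{eq:expdiv} can be averaged over an independent parameter.

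Let $X_\pm$ be the positive part of $\pm\lambda\nabla^*\bxi-\lambda^2W^2$. By~\eqref{eq:expdiv}, $\Prob\{X_\pm>t\}\le\mathrm e^{-t}$ for $t>0$, and so $\norm{X_\pm}_r\le r$. The bound $|\nabla^*\bxi|\le\lambda W^2+(X_++X_-)/\lambda$ now gives~\eqref{eq:div}.
\end{proof}

\subsection{The projection is nearly linear}

Define $\bM:=\E\bP$, a symmetric matrix with spectrum in $[0,1]$. Set
\[
 \bu(\x):=\p(\x)-\bM\x\quad\text{and}\quad H:=\fro{\nabla\bu}=\fro{\bP-\bM}.
\]
The matrix $\bP-\bM$ has operator norm at most one, so $\bu$ is $1$-Lipschitz.

\begin{lemma}\label{lem:linear}
We have $\norm{\bu}_r\lesssim b_r$ and $\norm{H}_r\lesssim b_r$.
\end{lemma}

\begin{proof}
Gaussian integration by parts gives $\E[\p\,\x^t]=\bM$, and $\E|\p|^2=\E\fro{\bP}^2=\tr\bM$. Expanding the squares, we find
\[
 \E|\bu|^2=\E H^2=\tr(\bM-\bM^2)=:\kappa .
\]
Let $\bm\mu:=\E\bu=\E\p$. Proposition~\ref{prop:ibp}, with the constant field $\bm\mu$ and $f(k)=k-\delta$, gives $|\bm\mu|^2=\E[(V-\delta)\ip{\x}{\bm\mu}]\le\tau|\bm\mu|$. The Hermite expansion of $\bu-\bm\mu$ has no terms of degree zero or one. Therefore $\kappa-|\bm\mu|^2=\E|\bu-\bm\mu|^2\le\frac12\E H^2=\frac12\kappa$, and
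\begin{equation}\label{eq:kappa}
 \kappa\le2|\bm\mu|^2\le2\tau^2 .
\end{equation}
The bound on $\norm{\bu}_r$ follows from~\eqref{eq:lip}.

To bound $H$, consider the $1$-Lipschitz field $\bxi:=(\Id-2\bM)\bu$, for which $W^2\le|\bu|^2+H^2$. Since $\bP^2=\bP$,
\[
 \dv\bxi=\tr\bigl((\Id-2\bM)(\bP-\bM)\bigr)=H^2-\kappa .
\]
Expanding the relation $0=\ip{\p}{\q}=\ip{\bM\x+\bu}{(\Id-\bM)\x-\bu}$ gives
\[
 \ip{\x}{\bxi}=|\bu|^2-\ip{\x}{(\bM-\bM^2)\x}\le|\bu|^2 .
\]
Hence $H^2\le\kappa+|\bu|^2-\nabla^*\bxi$. Apply~\eqref{eq:div} with $\lambda=\frac12$ to obtain
\[
 \norm{H^2}_r\le\kappa+\tfrac32\norm{\bu}_{2r}^2+\tfrac12\norm{H^2}_r+4r .
\]
Because $H$ is bounded, we may rearrange to get $\norm{H}_r^2\le\norm{H^2}_r\lesssim b_r^2$.
\end{proof}

The vectors $\bQ\p$ and $\bP\q$ vanish. They remain small when the two factors are evaluated at correlated points.

\begin{lemma}\label{lem:cross}
Each of $\bQ\p'$, $\bQ'\p$, $\bP\q'$, and $\bP'\q$ has $L^r$ norm $\lesssim\sqrt{1-\rho}\;b_r$.
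\end{lemma}

\begin{proof}
The pair $(\x,\x')$ is exchangeable. By this fact and polarity, it suffices to treat $\bQ\p'$. Let $\theta:=\arccos\rho\lesssim\sqrt{1-\rho}$ and $\x_t:=\x\cos t+\g\sin t$, so that $\x'=\x_\theta$. We have $\p'-\rho\p=\bM\g\sin\theta+\bu'-\rho\bu$. Multiply by $\bQ$, and use $\bQ\p=\zero$ and $\bQ\bP=\zero$:
\[
 \bQ\p'=\bQ\bigl[(\bM-\bP)\g\sin\theta+(\bu'-\bu)+(1-\rho)\bu\bigr].
\]
Conditioning on $\x$ and using~\eqref{eq:lip}, we get $\norm{(\bP-\bM)\g}_r\lesssim\norm{H}_r+\sqrt r\lesssim b_r$. Almost surely,
\[
 \bu'-\bu=\int_0^\theta(\bP(\x_t)-\bM)\,\dot\x_t\dd t .
\]
Each pair $(\x_t,\dot\x_t)$ has the law of $(\x,\g)$, so $\norm{\bu'-\bu}_r\lesssim\theta b_r$. Lemma~\ref{lem:linear} controls the last term.
\end{proof}

\subsection{Fluctuations of the kernel}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Fix $\rho\in(0,1)$, and write $s:=\sqrt{1-\rho}$, $J:=J_\rho$, and $Y:=Y_\rho$. We will show that
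\begin{equation}\label{eq:goal}
 \norm{J-\E J}_r\lesssim\sqrt r\,b_r\quad\text{and}\quad\norm{Y-\E Y}_r\lesssim\sqrt r\,b_r/s .
\end{equation}
Since $(1-\rho)^{-1/2}$ is integrable and $\E T=\tau^2$, the lemma then follows from~\eqref{eq:T} by the inequalities of Jensen and Minkowski.

Only the law of $(\x,\x')$ matters in~\eqref{eq:goal}. We realize it as
\[
 \x=\sqrt\rho\,\g_0+s\g_1\quad\text{and}\quad\x'=\sqrt\rho\,\g_0+s\g_2,
\]
where $\g_0,\g_1,\g_2$ are independent standard Gaussian vectors. Let $\E_j$ denote integration over $\g_j$. The gradient of $J$ with respect to $(\g_0,\g_1,\g_2)$ has norm at most $|\bP\q'|+|\bQ'\p|$. So the first bound in~\eqref{eq:goal} follows from~\eqref{eq:pisier} and Lemma~\ref{lem:cross}. We treat $Y$ one variable at a time.

\medskip\noindent\emph{Step 1: The variable $\g_1$.}
Freeze $\g_0$ and $\g_2$, and consider the field $\bxi(\g_1):=s^{-1}\bQ'\p(\x)$. It is $1$-Lipschitz, with Jacobian $\bQ'\bP$, and
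\[
 \dv\bxi=Y=\fro{\bQ'\bP}^2=\fro{\bQ'(\bP-\bP')}^2\le(H+H')^2 .
\]
Put $F:=\ip{\g_1}{\bxi}$. Then $Y=F-\nabla^*\bxi$, and therefore
\begin{equation}\label{eq:split}
 Y-\E_1Y=(F-\E_1F)-\nabla^*\bxi,\quad\text{where}\quad\nabla F=\bxi+\bP\bQ'\g_1 .
\end{equation}
Both $|\nabla F|$ and the quantity $W$ of Lemma~\ref{lem:div} are bounded by
\[
 \Gamma_1:=|\bxi|+\sqrt Y+|\bP\bQ'\g_1| .
\]
We claim that $\norm{\Gamma_1}_r\lesssim b_r$, where the norm is taken over all three Gaussian vectors. Lemmas~\ref{lem:cross} and~\ref{lem:linear} handle the first two terms. For the third, Gaussian regression gives
\[
 \g_1=\frac{\x-\rho\x'}{s(1+\rho)}+\sqrt{\frac{\rho}{1+\rho}}\;\y,
\]
with $\y$ standard Gaussian and independent of $(\x,\x')$. By~\eqref{eq:lip}, $\norm{\bP\bQ'\y}_r\lesssim\norm{\sqrt Y}_r+\sqrt r\lesssim b_r$. By~\eqref{eq:PQ},
\[
 \bP\bQ'(\x-\rho\x')=\bP\bQ'\p+\bP(\Id-\bP')\q-\rho\bP\q'=\bP\bQ'\p-\bP\bP'\q-\rho\bP\q' .
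\]
This vector has $L^r$ norm $\lesssim sb_r$ by Lemma~\ref{lem:cross}, which proves the claim.

Now return to~\eqref{eq:split}. Apply~\eqref{eq:pisier} conditionally to $F$, and apply Lemma~\ref{lem:div} to $\bxi$ with $\lambda=\sqrt r/(2b_r)$. Since $\norm{W^2}_r\le\norm{\Gamma_1}_{2r}^2\lesssim b_r^2$, we obtain the first of the bounds
\begin{equation}\label{eq:step1}
 \norm{Y-\E_1Y}_r\lesssim\sqrt r\,b_r\quad\text{and}\quad\E_1(Y-\E_1Y)^2\lesssim\E_1\Gamma_1^2 .
\end{equation}
The second comes from the $L^2$ forms of the same two results, applied with $\g_0$ and $\g_2$ fixed.

\medskip\noindent\emph{Step 2: The variable $\g_2$.}
The variable $Y$ is unchanged if we apply polarity and exchange $\g_1$ with $\g_2$. So~\eqref{eq:step1} also holds for $\E_2$, with a variable $\Gamma_2$ that satisfies $\norm{\Gamma_2}_r\lesssim b_r$. Let $\bar Y(\g_0):=\E_1\E_2Y$. From the decomposition $Y-\bar Y=(Y-\E_1Y)+\E_1(Y-\E_2Y)$ and Jensen's inequality,
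\begin{equation}\label{eq:step2}
 \norm{Y-\bar Y}_r\lesssim\sqrt r\,b_r\quad\text{and}\quad\E_1\E_2(Y-\bar Y)^2\lesssim\E_1\E_2(\Gamma_1^2+\Gamma_2^2).
\end{equation}

\medskip\noindent\emph{Step 3: The variable $\g_0$.}
The function $\bar Y$ is a Gaussian average of a bounded function, so it is smooth. Differentiating the Gaussian densities gives
\[
 \nabla\bar Y=\frac{\sqrt\rho}{s}\,\E_1\E_2\bigl[(\g_1+\g_2)(Y-\bar Y)\bigr].
\]
Pair this identity with a unit vector and use the Cauchy--Schwarz inequality to get $|\nabla\bar Y|^2\le2s^{-2}\,\E_1\E_2(Y-\bar Y)^2$. Since $r\ge2$, the second bound in~\eqref{eq:step2} and Jensen's inequality yield $\norm{\nabla\bar Y}_r\lesssim b_r/s$. By~\eqref{eq:pisier}, $\norm{\bar Y-\E Y}_r\lesssim\sqrt r\,b_r/s$. Together with the first bound in~\eqref{eq:step2}, this proves~\eqref{eq:goal}.
\end{proof}

\section{The quantile inequality}\label{app:quantile}

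This appendix proves Lemma~\ref{lem:quantile}. Implied constants may depend on $K_0$, and again $b_r=\tau+\sqrt r$.

\subsection{Removing the lattice}

Let $v_k:=\Prob\{V=k\}$. Taking $f$ in~\eqref{eq:stein} to be the indicator of $[k,\infty)$ gives
\begin{equation}\label{eq:levels}
 \E[V-\delta;\,V\ge k]=\E[T;\,V=k].
\end{equation}
The left-hand side is positive whenever $0<\Prob\{V\ge k\}<1$. Hence the support of $V$ is an interval of integers.

Let $X:=V-\delta+U$, where $U$ is uniform on $(-\frac12,\frac12)$ and independent of $(V,T)$. Then $X$ is centered, and its density $v$ is a step function that is positive on a bounded interval. On that interval, define
\[
 \Lambda(x):=\E[X;\,X>x]\quad\text{and}\quad t(x):=\Lambda(x)/v(x)\ge0 .
\]
We claim that
\begin{equation}\label{eq:tbound}
 \norm{t(X)-\tau^2}_r\lesssim\sqrt r\,b_r\quad\text{for }r\ge2.
\end{equation}
If $x=k-\delta+y$ with $|y|<\frac12$, then~\eqref{eq:levels} gives
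\[
 \Lambda(x)=\E[T;\,V=k]-v_k\int_{-1/2}^y(k-\delta+y')\dd y' .
\]
Thus $|t(X)-\E[T\mid V]|\le|X|+1$. By~\eqref{eq:conc},
\begin{equation}\label{eq:tfirst}
 \norm{t(X)-\tau^2}_r\le K_0\sqrt r\,b_r+\norm{X}_r+1 .
\end{equation}
We have $\Lambda'(x)=-xv(x)$, and $\Lambda$ vanishes at both ends of the interval. Integration by parts gives $\E|X|^r=(r-1)\,\E[t(X)|X|^{r-2}]$. By H\"older's inequality and~\eqref{eq:tfirst},
\[
 \norm{X}_r^2\le r\norm{t(X)}_r\lesssim rb_r^2+r\norm{X}_r .
\]
Therefore $\norm{X}_r\lesssim\sqrt r\,b_r$, and~\eqref{eq:tfirst} implies~\eqref{eq:tbound}.

\subsection{A differential inequality}

Let $h$ be the increasing function defined by $\Prob\{X\le h(z)\}=\Phi(z)$. It is bounded and Lipschitz, with $h'=\varphi/v(h)$ except at finitely many points. Define
\[
 \ell(z):=\frac{\Lambda(h(z))}{\varphi(z)}=\frac1{\varphi(z)}\int_z^\infty h\varphi\quad\text{and}\quad R(z):=t(h(z))-\tau^2 .
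\]
The function $\ell$ is positive. It is bounded because $h$ is bounded and has Gaussian mean zero. From the definitions,
\begin{equation}\label{eq:ode}
 \ell'=z\ell-h\quad\text{and}\quad\ell h'=\tau^2+R\ge0 .
\end{equation}
For a standard normal variable $Z$, the bound~\eqref{eq:tbound} says that $\norm{R(Z)}_r\lesssim\sqrt r\,b_r$.

\begin{lemma}\label{lem:ell}
There is a constant $c_1\ge1$, depending only on $K_0$, such that $\ell(z)\le B(z):=\tau+c_1(1+|z|)$ for all $z$.
\end{lemma}

\begin{proof}
Put $G:=\ell^2$. By~\eqref{eq:ode}, $\ell''=\ell+z\ell'-h'$ almost everywhere. Hence
\[
 2G+zG'-G''=2\ell h'-2(\ell')^2\le2\tau^2+2R .
\]
The function $G$ is regular enough for~\eqref{eq:mehler}, which gives $\partial_\rho(\rho^2S_\rho G)=\rho\,S_\rho(2G+zG'-G'')$. Integrating over $\rho$, we find
\begin{equation}\label{eq:G}
 \ell(z)^2\le\tau^2+2\int_0^1\rho\,S_\rho R(z)\dd\rho .
\end{equation}
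With respect to the standard normal law, the variable $\rho z+\sqrt{1-\rho^2}\,Z$ has density
\[
 y\longmapsto\frac1{\sqrt{1-\rho^2}}\exp\Bigl(\frac{z^2}2-\frac{(z-\rho y)^2}{2(1-\rho^2)}\Bigr)\le\frac{\mathrm e^{z^2/2}}{\sqrt{1-\rho^2}} .
\]
Choose $r=2+z^2$. Jensen's inequality yields
\[
 |S_\rho R(z)|\le\bigl(S_\rho|R|^r(z)\bigr)^{1/r}\le\mathrm e^{1/2}(1-\rho^2)^{-1/4}\norm{R(Z)}_r .
\]
By~\eqref{eq:G}, $\ell(z)^2-\tau^2\lesssim\tau\sqrt r+r$. Hence $\ell(z)-\tau\lesssim\sqrt r\lesssim1+|z|$.
\end{proof}

\subsection{Bounding the quantile function}

\begin{proof}[Proof of Lemma~\ref{lem:quantile}]
Since $|X-(V-\delta)|\le\frac12$, we have
\[
 \Prob\{V\le\delta+h(z)-\tfrac12\}\le\Phi(z)\le\Prob\{V\le\delta+h(z)+\tfrac12\}.
\]
So it suffices to prove that $|h(z)-\tau z|\lesssim(1+|z|)^2$. Replacing $X$ by $-X$ replaces $t(x)$ by $t(-x)$ and $h(z)$ by $-h(-z)$, and it preserves~\eqref{eq:tbound}. We may therefore assume that $z\ge0$.

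Set $r:=2+z^2$. Then $b_r\lesssim B(z)$. By~\eqref{eq:mills}, both $\varphi(z)^{-1/r}$ and $\tail(z)^{-1/r}$ are bounded by a universal constant. Lemma~\ref{lem:ell} and~\eqref{eq:ode} give $h'\ge(\tau^2+R)/B$. Thus, for almost every $y\ge0$,
\begin{equation}\label{eq:slope}
 \tau-h'(y)\le\omega(y):=c_1(1+y)+|R(y)|/B(y).
\end{equation}

\medskip\noindent\emph{Upper bound.}
Integration by parts gives
\[
 \varphi(z)\ell(z)=h(z)\tail(z)+\int_z^\infty h'\,\tail\quad\text{and}\quad\varphi(z)=z\tail(z)+\int_z^\infty\tail .
\]
Subtract $\tau$ times the second identity from the first. Then use Lemma~\ref{lem:ell}, \eqref{eq:slope}, and~\eqref{eq:mills}:
\begin{align*}
 (h(z)-\tau z)\,\tail(z)&=\varphi(z)(\ell(z)-\tau)+\int_z^\infty(\tau-h')\,\tail\\
 &\le c_1(1+z)^2\,\tail(z)+2\,\E[\omega(Z);\,Z>z].
\end{align*}
Since $B(y)\ge B(z)$ for $y\ge z$, H\"older's inequality shows that
\[
 \E[\omega(Z);\,Z>z]\le\tail(z)^{1-1/r}\Bigl(c_1\norm{1+|Z|}_r+\frac{\norm{R(Z)}_r}{B(z)}\Bigr)\lesssim\sqrt r\;\tail(z).
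\]
We conclude that $h(z)-\tau z\lesssim(1+z)^2$. Applying this bound at $z=0$ to both $X$ and $-X$ gives $|h(0)|\lesssim1$.

\medskip\noindent\emph{Lower bound.}
If $1+z>\tau$, then $h(z)-\tau z\ge h(0)-(1+z)^2$ because $h$ is increasing. If $1+z\le\tau$, then $B(y)\ge\tau\gtrsim b_r$ for all $y$. H\"older's inequality on $[0,z]$ gives
\[
 \int_0^z|R(y)|\dd y\le z^{1-1/r}\varphi(z)^{-1/r}\norm{R(Z)}_r\lesssim(1+z)\sqrt r\,b_r .
\]
Hence $\int_0^z\omega\lesssim(1+z)^2$. By~\eqref{eq:slope}, $\tau z-h(z)\le-h(0)+\int_0^z\omega\lesssim(1+z)^2$. This completes the proof.
\end{proof}

\end{document}
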